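\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{condition}{Condition (S)}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\G}{\mathbb G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sd}{\mathsf d}
\newcommand{\sP}{\mathsf P}
\newcommand{\sH}{\mathsf H}
\newcommand{\I}{\mathrm I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\PP}{\mathscr P}
\newcommand{\Ent}{\operatorname{Ent}_{\mm}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\BE}{\mathrm{BE}(K,\infty)}
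\newcommand{\RCD}{\mathrm{RCD}(K,\infty)}

\begin{document}

\title[From Bakry--\'Emery to Riemannian Ricci bounds]{A short proof that the Bakry--\'Emery condition implies Riemannian Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrosio, Gigli and Savar\'e proved that a Dirichlet space satisfying the Bakry--\'Emery condition $\BE$ is an $\RCD$ space for its intrinsic distance, provided functions with bounded carr\'e du champ are continuous. We give a short, self-contained proof, for finite and for $\sigma$-finite measures.

The evolution variational inequality is obtained by duality, in the spirit of Ambrosio, Erbar and Savar\'e, from the log-Harnack inequality and the integrated maximum principle. We prove both estimates directly for the intrinsic distance, the first by a level set argument. The proof uses no Cheeger energy, no curves of measures to be regularized, and no auxiliary transport distance.

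As an application, the volume growth assumption of the $\sigma$-finite case is removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A lower bound on Ricci curvature can be expressed through the heat semigroup, following Bakry and \'Emery \cite{BE}, or through optimal transport, following Lott--Villani \cite{LV} and Sturm \cite{Sturm}. Ambrosio, Gigli and Savar\'e \cite{AGS15} showed how to pass from the first description to the second without any smoothness. This paper gives a simpler proof of their theorem. We begin with the two conditions involved.

\smallskip
\textit{The condition $\BE$ and the intrinsic distance.}
Let $(X,\tau)$ be a Polish space with a nonzero $\sigma$-finite Borel measure $\mm$. Let $\cE$ be a strongly local symmetric Dirichlet form on $L^2=L^2(X,\mm)$, with dense domain $\V$, generator $\Delta$ and semigroup $(\sP_t)_{t\ge0}$. The weak form of $\BE$ asks that, for all $t>0$, $f\in L^2$ and nonnegative $\varphi\in L^2\cap L^\infty$,
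\begin{equation}\label{BE}
a''\ge 2Ka'\quad\text{in }\mathscr D'(0,t),\qquad\text{where } a(s):=\frac12\int(\sP_{t-s}f)^2\,\sP_s\varphi\dd\mm .
\end{equation}
For $f,\varphi\in\V_\infty:=\V\cap L^\infty$ put
\[
\boldsymbol\Gamma[f;\varphi]:=\cE(f,f\varphi)-\tfrac12\cE(f^2,\varphi).
\]
We write $f\in\G_\infty$ if there is a nonnegative $\Gamma(f)\in L^1$ with $\boldsymbol\Gamma[f;\varphi]=\int\Gamma(f)\varphi\dd\mm$ for all $\varphi\in\V_\infty$. The intrinsic distance is
\begin{equation}\label{dist}
\sd(x,y):=\sup\{\psi(y)-\psi(x):\psi\in\cL\cap C(X)\},\qquad \cL:=\{\psi\in\G_\infty:\Gamma(\psi)\le1\}.
\end{equation}

\smallskip
\textit{The condition $\RCD$.}
Let $(X,\sd)$ be a complete separable length space, and let $\mm$ have full support and satisfy, for some $x_0\in X$ and $C>0$,
\begin{equation}\label{growth}
\mm(B_r(x_0))\le Ce^{Cr^2}\qquad\text{for all }r>0 .
\end{equation}
On the Wasserstein space $(\PP_2(X),W_2)$ set $\Ent(f\mm):=\int f\log f\dd\mm$, and $\Ent:=+\infty$ on measures without a density. As in \cite[Definition 3.1]{AGS15}, the space is $\RCD$ if for each $\mu\in\PP_2(X)$ there is a curve $(\mu_t)_{t>0}$ in $\PP_2(X)$, converging to $\mu$ as $t\downarrow0$, which solves the evolution variational inequality
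\begin{equation}\label{EVI}
\frac{\mathrm d^+}{\mathrm dt}\frac{W_2^2(\mu_t,\nu)}2+\frac K2W_2^2(\mu_t,\nu)+\Ent(\mu_t)\le\Ent(\nu)
\end{equation}
for all $t>0$ and all $\nu\in\PP_2(X)$ of finite entropy. Here $\mathrm d^+/\mathrm dt$ is the upper right derivative.

\smallskip
\textit{The theorem.}
For finite measures the statement is the following \cite[Theorem 1.1]{AGS15}.

\begin{theorem}[Main result]\label{main}
Let $X$, $\mm$ and $\cE$ be as above, with $\mm$ finite and $(\sP_t)_{t\ge0}$ mass preserving. Suppose that
\begin{itemize}
\item[(i)] formula \eqref{dist} defines a complete distance whose topology is $\tau$, and each element of $\cL$ has a continuous representative;
\item[(ii)] condition \eqref{BE} holds.
\end{itemize}
Then $(X,\sd,\mm)$ satisfies $\RCD$.
\end{theorem}

We prove it in the $\sigma$-finite generality of \cite[Theorem 4.17]{AGS15}; see Theorem \ref{general}. The opposite implication, from $\RCD$ to $\BE$, is an earlier theorem \cite{AGS14} which \cite{AGS15} quotes, and we do not reprove it.

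\smallskip
\textit{The argument.}
Write $\I_K(t):=\int_0^te^{Ks}\dd s$. We use two classical estimates. The first is the log-Harnack inequality \cite{BoGL,Wang},
\begin{equation}\label{LH}
\sP_t(\log u)(x)\le\log\sP_tu(y)+\frac{\sd^2(x,y)}{4\I_{2K}(t)} .
\end{equation}
The second is the integrated maximum principle \cite{Aronson,Grigoryan}, which does not involve curvature:
\begin{equation}\label{IMP}
\int(\sP_tu)^2e^{\varphi}\dd\mm\le\int u^2e^{\psi}\dd\mm
\end{equation}
whenever
\begin{equation}\label{pair}
\varphi(y)-\psi(x)\le\frac{\sd^2(x,y)}{2t}\qquad\text{for all }x,y\in X .
\end{equation}
Let $\sH_t$ be the dual of $\sP_t$, acting on measures. Integrate \eqref{LH} against an optimal coupling of $\mu$ and $\nu$, then apply Jensen's inequality and \eqref{IMP}. This gives
\[
\int\log u^2\dd\sH_t\mu+\int\varphi\dd\nu\le\frac{W_2^2(\mu,\nu)}{2\I_{2K}(t)}+\Ent(\nu)+\log\int u^2e^\psi\dd\mm .
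\]
Condition \eqref{pair} is exactly the constraint in Kantorovich duality. Optimizing in $u$ and then in $(\varphi,\psi)$ therefore yields
\begin{equation}\label{key}
\frac{W_2^2(\sH_t\mu,\nu)}{2t}+\Ent(\sH_t\mu)\le\frac{W_2^2(\mu,\nu)}{2\I_{2K}(t)}+\Ent(\nu),
\end{equation}
and \eqref{EVI} follows by letting $t\downarrow0$.

\smallskip
\textit{Relation to earlier work.}
The proof in \cite{AGS15} first identifies $\cE$ with the Cheeger energy of $\sd$. It then establishes $W_2$-contractivity, bounds on the Fisher information and an $L\log L$ regularization, the last by means of \eqref{LH}. These serve to regularize curves in $\PP_2(X)$, along which the action and a truncated entropy are finally estimated. The same strategy is followed in \cite{EKS,Stefani}. Bakry, Gentil and Ledoux \cite[Section 6]{BGL} combine \eqref{LH} with Kantorovich duality and $W_2$-contractivity, and observe that the outcome is too weak to give \eqref{EVI}.

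The closest work is that of Ambrosio, Erbar and Savar\'e \cite[Section 11]{AES}. For a probability measure $\mm$ and absolutely continuous initial data, they prove the evolution variational inequality for an auxiliary extended distance $W_{\cE,*}$, defined through subsolutions of the Hamilton--Jacobi equation. The idea of proving an integrated inequality by dualizing the entropy and the transport cost together is theirs. So is, to the best of our recollection, the pairing of a logarithmic transform with a weighted $L^2$ bound, and we claim no novelty for this scheme. To reach Theorem \ref{main} from their result one must still identify $W_{\cE,*}$ with $W_2$, and their comparison of energetic and metric notions again goes through the Cheeger energy.

Our contribution is to run the duality on $W_2$ itself, so that no identification theorem is needed. The step which normally requires analysis along curves is the passage from an almost everywhere Hamilton--Jacobi inequality to the two-point bound \eqref{LH}. We do it by applying hypothesis (i) to a single function, a smoothed version of the time the subsolution spends above a level. The estimate \eqref{IMP} needs only finite minima of distance functions. Singular initial data and infinite reference measures are covered by the same argument.

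No result of \cite{AGS15} or \cite{AES} is used. The preliminary facts that we share with \cite{AGS15} are proved below. We quote only textbook material: the calculus of Dirichlet forms, the completeness of the bounded Lipschitz metric, the midpoint criterion for length spaces, and the dual formulas for $W_2$ and the entropy.

\smallskip
\textit{Plan of the paper.}
Section \ref{sec2} derives the gradient estimate from \eqref{BE}. Section \ref{sec3} treats Lipschitz functions and constructs $\sH_t$. Section \ref{sec4} proves \eqref{LH}, \eqref{IMP}, \eqref{key} and the main result. Section \ref{sec5} shows that \eqref{growth} follows from the other assumptions.

\section{Dirichlet forms and gradient estimates}\label{sec2}

\subsection{Calculus rules}
Strong locality means that $\cE(f,g)=0$ whenever $(f+c)g=0$ a.e.\ for some constant $c$. The operators $\sP_t$ are symmetric, order preserving contractions of every $L^p$; on $L^\infty$ they are defined by duality. For $f\in\V$, the curve $t\mapsto\sP_tf$ is continuous in $\V$ on $[0,\infty)$, and it is $C^1$ in $L^2$ on $(0,\infty)$ with derivative $\Delta\sP_tf$. We use the following facts from \cite[Chapter I, Sections 2--7]{BH}.

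\begin{itemize}
\item[(D1)] $\V_\infty$ is an algebra and a lattice, dense in $\V$. One has $\cE(fg)^{1/2}\le\|f\|_\infty\cE(g)^{1/2}+\|g\|_\infty\cE(f)^{1/2}$, and $\boldsymbol\Gamma[f;\varphi]\ge0$ if $\varphi\ge0$.
\item[(D2)] If $\G_\infty$ contains a dense subspace of $\V$, then $\G_\infty=\V_\infty$, and $\Gamma$ extends to a continuous, symmetric, nonnegative bilinear map $\V\times\V\to L^1$.
\item[(D3)] In that case $\cE(f,g)=\int\Gamma(f,g)\dd\mm$, the Leibniz rule holds in $\V_\infty$, and $\Gamma(\eta(f),g)=\eta'(f)\Gamma(f,g)$ for Lipschitz $\eta$ with $\eta(0)=0$. Moreover $\Gamma(f)=0$ a.e.\ on $f^{-1}(N)$ if $N\subset\R$ is negligible. In particular $\Gamma(f)=\Gamma(g)$ a.e.\ on each set $\{f-g=c\}$; we call this \emph{locality}.
\end{itemize}

\subsection{Consequences of the Bakry--\'Emery condition}
The next lemma is the usual semigroup interpolation, in the weak setting of \cite[Corollary 2.3]{AGS15}.

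\begin{lemma}\label{gradlemma}
If \eqref{BE} holds, then $\Gamma$ is defined on all of $\V$, and for $f\in\V_\infty$ and $t>0$
\begin{align}
\Gamma(\sP_tf)&\le e^{-2Kt}\,\sP_t\Gamma(f),\label{grad}\\
\sP_t(f^2)-(\sP_tf)^2&\le2\I_{-2K}(t)\,\sP_t\Gamma(f).\label{var}
\end{align}
\end{lemma}

\begin{proof}
Take $0\le\varphi\in\V_\infty$ and put $f_s:=\sP_{t-s}f$, $\varphi_s:=\sP_s\varphi$. Differentiation gives $a'(s)=\boldsymbol\Gamma[f_s;\varphi_s]$ on $(0,t)$. This expression is continuous on $[0,t]$, because $f_s$ and $\varphi_s$ are strongly continuous in $\V$ while $f_s\varphi_s$ and $f_s^2$ are weakly continuous by (D1). By \eqref{BE}, $e^{-2Ks}a'(s)$ is nondecreasing. Hence
\begin{equation}\label{mono}
a'(0)\le e^{-2Kt}a'(t),\qquad
\I_{2K}(t)\,a'(0)\le\frac12\int\bigl(\sP_t(f^2)-(\sP_tf)^2\bigr)\varphi\dd\mm\le\I_{-2K}(t)\,a'(t),
\end{equation}
the middle term being $a(t)-a(0)$.

In particular $0\le\boldsymbol\Gamma[\sP_tf;\varphi]\le\int h\varphi\dd\mm$ for all such $\varphi$, where $h:=\sP_t(f^2)/(2\I_{2K}(t))\in L^1\cap L^2$. So the functional $\boldsymbol\Gamma[\sP_tf;\cdot\,]$ is bounded for the $L^2$ norm, and by the Riesz theorem it has a density between $0$ and $h$. Thus $\G_\infty$ contains the dense subspace $\bigcup_{t>0}\sP_t\V_\infty$, and (D2) applies. Now $a'(0)=\int\Gamma(\sP_tf)\varphi\dd\mm$ and $a'(t)=\int\sP_t\Gamma(f)\,\varphi\dd\mm$, so \eqref{mono} gives both estimates.
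\end{proof}

\section{The intrinsic distance and the dual semigroup}\label{sec3}

From now on we assume \eqref{BE} and the following condition.

\begin{condition}\mbox{}
\begin{itemize}
\item[(S.a)] $\sd$ is a finite, complete distance inducing $\tau$, and $\supp\mm=X$.
\item[(S.b)] Each element of $\cL$ has a continuous representative.
\item[(S.c)] $\sup\{\theta(x_0):\theta\in\cL\cap C(X)\}=+\infty$ for some, hence every, $x_0\in X$.
\end{itemize}
\end{condition}

\begin{remark}\label{setting}
The hypotheses of Theorem \ref{main} imply (S). Indeed $\sP_t1=1\in L^2$, so all constants lie in $\cL$, which gives (S.c). All multiples of $\sd(\cdot,\supp\mm)\wedge1$ vanish a.e.\ and so lie in $\cL\cap C(X)$. Since $\sd$ is finite, this forces $\supp\mm=X$.

The Riemannian Energy measure spaces of \cite[Definitions 3.6 and 3.16]{AGS15} also satisfy (S), with (S.c) provided by the cutoff functions $\theta_k$ in their definition. Unbounded functions are allowed there in \eqref{dist}, but by truncation this does not change $\sd$.
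\end{remark}

\subsection{Lipschitz functions}
Let $\Lip_b(X)$ and $\Lip_{bs}(X)$ be the spaces of Lipschitz functions which are bounded and which have bounded support, respectively. Set
\[
\cA:=\{f+c:\ f\in\V_\infty,\ \Gamma(f)\in L^\infty,\ c\in\R\},\qquad\Gamma(f+c):=\Gamma(f).
\]
By (D3) this is consistent, and $\cA$ is an algebra stable under composition with Lipschitz functions. It is also a lattice. More precisely, for $f,g\in\V$ and constants $b\le c$,
\begin{equation}\label{lattice}
(f+b)\wedge(g+c)=b+f-(f-g+b-c)^+\in b+\V ,
\end{equation}
and likewise for maxima. By (S.b) and \eqref{dist}, each $f\in\cA$ has a unique continuous representative, which we always use, and
\begin{equation}\label{SL}
\Lip(f)^2\le\|\Gamma(f)\|_\infty .
\end{equation}
The converse bound is contained in the next lemma; compare \cite[Theorems 3.9 and 3.10]{AGS15}.

\begin{lemma}\label{rad}
Balls have finite measure. Every $f\in\Lip_{bs}(X)$ lies in $\V\cap\cA$ and satisfies $\Gamma(f)\le\Lip(f)^2$. Moreover, $(X,\sd)$ is a length space.
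\end{lemma}

\begin{proof}
By scaling we may assume $\Lip(f)<1$ and prove that $f\in\cL$. Let $B$ be any ball containing $\supp f$. By (S.c) there is $\theta\in\cL\cap C(X)$ with $\theta\ge1+\|f\|_\infty$ on $B$. The set $E:=\{\theta\ge1\}$ contains $B$ and has finite measure, since $\theta\in L^2$. Also $\zeta:=(\theta-1)^+\ge|f|$.

We now argue as in the lattice form of the Stone--Weierstrass theorem. Let $(x_i)$ be dense in $X$. By \eqref{dist} and $\Lip(f)<1$, there are $\psi_{ij}\in\cA$ with $\Gamma(\psi_{ij})\le1$ which agree with $f$ at $x_i$ and $x_j$. The function
\[
f_n:=(-\zeta)\vee\Bigl(\zeta\wedge\max_{i\le n}\min_{j\le n}\psi_{ij}\Bigr)
\]
is $1$-Lipschitz and agrees with $f$ at $x_1,\dots,x_n$. So $f_n\to f$ pointwise and, as $|f_n|\le\zeta$, in $L^2$. By \eqref{lattice} and locality, $f_n\in\V$ and $\Gamma(f_n)\le\mathbf 1_E$. Hence $f_n\to f$ weakly in $\V$, and $f$ belongs to the closed convex set $\{g\in\V:\Gamma(g)\le1\}$.

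The length property is needed only because it is part of the definition of $\RCD$; the argument is that of \cite{Stollmann,AGS15}. If $B_r(x)$ and $B_r(y)$ are disjoint, then $g:=(r-\sd(x,\cdot))^+-(r-\sd(y,\cdot))^+$ has $\Gamma(g)\le1$ by locality, so \eqref{SL} gives $2r=g(x)-g(y)\le\sd(x,y)$. Thus the two balls meet whenever $r>\sd(x,y)/2$. A complete metric space with this property is a length space \cite[Theorem 2.4.16]{BBI}.
\end{proof}

\subsection{The dual semigroup}
Fix $x_0\in X$ and write
\[
\rho:=\sd(x_0,\cdot),\qquad\chi_n:=(1-\rho/n)^+ .
\]
Measures with bounded density and bounded support are dense in $\PP(X)$ for weak convergence, and in $\PP_2(X)$ for $W_2$. To see this, approximate by finitely supported measures and spread each atom over a small ball.

\begin{proposition}\label{dual}
One has $\sP_t1=1$, and $\sP_t$ maps $\Lip_b(X)$ into itself with $\Lip(\sP_tf)\le e^{-Kt}\Lip(f)$. There is a semigroup $(\sH_t)_{t\ge0}$ on $\PP(X)$ such that
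\begin{equation}\label{duality}
\int f\dd\sH_t\mu=\int\sP_tf\dd\mu\qquad\text{for all }f\in\Lip_b(X),
\end{equation}
and it maps $\PP_2(X)$ into itself.
\end{proposition}

\begin{proof}
For the first claim we use Bakry's cutoff argument \cite{Bakry}. By Lemma \ref{rad} and \eqref{grad},
\[
\Bigl|\int(\chi_n-\sP_t\chi_n)\chi_k\dd\mm\Bigr|=\Bigl|\int_0^t\cE(\sP_s\chi_n,\chi_k)\dd s\Bigr|\le\frac{\I_{-K}(t)}{nk}\,\mm(B_k(x_0)).
\]
Letting $n\to\infty$ gives $\int(1-\sP_t1)\chi_k\dd\mm=0$ for all $k$, so $\sP_t1=1$. In particular $\sP_t$ preserves $\cA$, and \eqref{grad} and \eqref{var} hold on $\cA$.

If $f\in\Lip_b(X)$, then $\sP_t(f\chi_n)\to\sP_tf$ a.e. Lemma \ref{rad}, \eqref{grad} and \eqref{SL} give $\Lip(\sP_t(f\chi_n))\le e^{-Kt}(\Lip(f)+\|f\|_\infty/n)$, and the Lipschitz bound follows.

Consequently the map $g\mm\mapsto(\sP_tg)\mm$, defined on absolutely continuous probability measures, is Lipschitz for the metric
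\[
\beta(\mu,\nu):=\sup\Bigl\{\int f\dd(\mu-\nu):\ \|f\|_\infty+\Lip(f)\le1\Bigr\}.
\]
This metric is complete on $\PP(X)$ and induces weak convergence \cite[Theorem 11.3.3 and Corollary 11.5.5]{Dudley}. So the map has a continuous extension $\sH_t$ to $\PP(X)$. Identity \eqref{duality} holds by symmetry of $\sP_t$ and continuity, and it implies the semigroup law.

Finally let $f:=\rho\wedge n\in\cA$ and $A:=2\I_{-2K}(t)$. By \eqref{var} and continuity, $\sP_t(f^2)\le(\sP_tf)^2+A$ everywhere. Thus $f$ has mean $\sP_tf(x_0)$ and variance at most $A$ under $\sH_t\delta_{x_0}$. Choose $R$ with $\sH_t\delta_{x_0}(B_R(x_0))\ge1/2$. Chebyshev's inequality gives $\sP_tf(x_0)\le R+\sqrt{2A}$, whence
\[
\int(\rho\wedge n)^2\dd\sH_t\mu\le A+\int\bigl(R+\sqrt{2A}+e^{-Kt}\rho\bigr)^2\dd\mu .
\]
Letting $n\to\infty$ proves the last claim.
\end{proof}

\section{Proof of the main result}\label{sec4}

\subsection{The log-Harnack inequality via level sets}

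\begin{lemma}\label{harnack}
Inequality \eqref{LH} holds for all $u\in\cA$ with $\inf u>0$, all $t>0$ and all $x,y\in X$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Hamilton--Jacobi inequality.} Multiplying $u$ by a constant, we may assume $\log u\in\V$, so that $u-1\in\V$. For $s\in[0,t]$ consider the usual interpolation
\[
u_s:=\sP_{t-s}u,\qquad w_s:=\log u_s,\qquad F_s:=\sP_sw_s .
\]
The functions $u_s$ take values in $[\inf u,\sup u]$. Hence the curves $w_s$ and $F_s$ are bounded in $\V$ and continuous in $L^2$. By \eqref{grad}, $\Gamma(w_s)$ and $\Gamma(F_s)$ are bounded in $L^1\cap L^\infty$.

For $g\in\V_\infty$ we have $\Gamma(w_s,g)=\Gamma(u_s,g/u_s)+g\,\Gamma(w_s)$. Integrating this shows that, for $s<t$, $w_s\in D(\Delta)$ and $\Delta w_s=-\partial_sw_s-\Gamma(w_s)$. Therefore $F_s$ is differentiable in $L^2$ on $(0,t)$, and by \eqref{grad}
\begin{equation}\label{HJ}
-\partial_sF_s=\sP_s\Gamma(w_s)\ge e^{2Ks}\,\Gamma(F_s).
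\end{equation}
The middle term is nonnegative and uniformly bounded, and each $F_s$ is continuous. So $s\mapsto F_s(z)$ is Lipschitz and nonincreasing for every $z\in X$. By Fubini's theorem, its pointwise derivative satisfies \eqref{HJ} a.e.\ in $(0,t)\times X$.

\emph{Step 2: the time spent above a level.} Fix $v>\sd(x,y)/\I_{2K}(t)$ and put $G_s:=F_s-\frac{v^2}4\I_{2K}(s)$. Then
\begin{equation}\label{front}
-\partial_sG_s\ge e^{2Ks}\Bigl(\Gamma(G_s)+\frac{v^2}4\Bigr)\ge v\,e^{2Ks}\sqrt{\Gamma(G_s)} .
\end{equation}
We claim that $G_t(x)\le G_0(y)$. If not, choose a smooth nondecreasing $\eta:\R\to[0,1]$ with $\eta(G_0(y))=0$ and $\eta(G_t(x))=1$, and define the continuous function
\[
T(z):=\int_0^t\eta(G_s(z))\,e^{2Ks}\dd s .
\]
Since $G_s$ is nonincreasing in $s$, we have $T(x)=\I_{2K}(t)$ and $T(y)=0$.

The curve $s\mapsto\eta(G_s)-\eta(-\frac{v^2}4\I_{2K}(s))$ is bounded in $\V$ and continuous in $L^2$, hence Bochner integrable in $\V$. Thus $T\in\V_\infty+\R$ and $\Gamma(T)=\int_0^t\Gamma(\eta(G_s),T)e^{2Ks}\dd s$. The Cauchy--Schwarz inequality and \eqref{front} give, $\mm$-a.e.,
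\[
\sqrt{\Gamma(T)}\le\int_0^t\eta'(G_s)\sqrt{\Gamma(G_s)}\,e^{2Ks}\dd s\le-\frac1v\int_0^t\partial_s\bigl[\eta(G_s)\bigr]\dd s\le\frac1v .
\]
By \eqref{SL}, $\I_{2K}(t)=T(x)-T(y)\le\sd(x,y)/v$. This contradicts the choice of $v$ and proves the claim.

The claim reads $\sP_t(\log u)(x)\le\log\sP_tu(y)+\frac{v^2}4\I_{2K}(t)$. Now let $v\downarrow\sd(x,y)/\I_{2K}(t)$.
\end{proof}

\subsection{The integrated maximum principle}
We apply the classical computation of \cite{Aronson,Grigoryan} to the Hopf--Lax formula restricted to finitely many points. Such finite minima also appear in the proof of \cite[Theorem 3.12]{AGS15}.

\begin{lemma}\label{maximum}
Inequality \eqref{IMP} holds for all $u\in L^2\cap L^\infty$, all $t>0$ and all $\varphi,\psi\in\Lip_b(X)$ satisfying \eqref{pair}.
\end{lemma}

\begin{proof}
Let $M:=\sup\psi$ and let $(x_i)$ be dense in $X$. For fixed $n$ and $s>0$ put
\[
\xi_s^i:=M\wedge\Bigl(\psi(x_i)+\frac{\sd^2(x_i,\cdot)}{2s}\Bigr),\qquad\xi_s:=\min_{i\le n}\xi^i_s .
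\]
These functions lie in $\cA$ by Lemma \ref{rad}. They are locally Lipschitz in $s$, uniformly on $X$, and have a right derivative $\partial_s^+$ everywhere. We claim that for each $s>0$
\begin{equation}\label{sub}
\partial_s^+\xi_s+\tfrac12\Gamma(\xi_s)\le0\qquad\mm\text{-a.e.}
\end{equation}
On $\{\xi^i_s<M\}$, Lemma \ref{rad} and the chain rule give $\Gamma(\xi_s^i)\le\sd^2(x_i,\cdot)/s^2=-2\partial_s^+\xi^i_s$. On $\{\xi^i_s=M\}$ we have $\Gamma(\xi^i_s)=0$ and $\partial_s^+\xi_s^i\le0$. So each $\xi^i$ satisfies \eqref{sub}. On $\{\xi_s=\xi_s^i\}$ we have $\partial_s^+\xi_s\le\partial_s^+\xi_s^i$ and, by locality, $\Gamma(\xi_s)=\Gamma(\xi^i_s)$. This proves \eqref{sub}.

Let $u_s:=\sP_su$, so that $u_se^{\xi_s}\in\V_\infty$ for $s>0$. The function $J(s):=\int u_s^2e^{\xi_s}\dd\mm$ is locally Lipschitz on $(0,\infty)$. By \eqref{sub}, its right derivative is
\begin{align*}
-2\cE(u_s,u_se^{\xi_s})+\int u_s^2e^{\xi_s}\partial_s^+\xi_s\dd\mm
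&\le-2\int e^{\xi_s}\Bigl(\Gamma(u_s)+u_s\Gamma(u_s,\xi_s)+\tfrac14u_s^2\Gamma(\xi_s)\Bigr)\dd\mm\\
&\le-2\int e^{\xi_s}\Bigl(\sqrt{\Gamma(u_s)}-\tfrac12|u_s|\sqrt{\Gamma(\xi_s)}\Bigr)^2\dd\mm\le0 .
\end{align*}
Since $\varphi\le\xi_t$ by \eqref{pair}, we obtain $\int u_t^2e^\varphi\dd\mm\le\int u_s^2e^{\xi_s}\dd\mm$ for $0<s<t$. As $n\to\infty$, $\xi_s$ decreases to a limit which is at most $\psi$, by density of $(x_i)$. Hence $\int u_t^2e^\varphi\dd\mm\le\int u_s^2e^\psi\dd\mm$, and we let $s\downarrow0$.
\end{proof}

\subsection{Duality and the evolution variational inequality}
Assume now \eqref{growth}. Choose $U=c\rho^2+b$, with $c>0$, such that $\tilde\mm:=e^{-U}\mm$ is a probability measure. Then $\Ent(\sigma)=\operatorname{Ent}_{\tilde\mm}(\sigma)-\int U\dd\sigma$ on $\PP_2(X)$. The variational formula for the relative entropy \cite[Lemma 1.4.3]{DE} and Kantorovich duality \cite[Theorem 5.10]{Villani} state that, for $\sigma,\nu\in\PP_2(X)$,
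\begin{align}
\Ent(\sigma)&=\sup\Bigl\{\int(g-U)\dd\sigma-\log\int e^{g-U}\dd\mm:\ g\in\Lip_b(X)\Bigr\},\label{DV}\\
\frac{W_2^2(\sigma,\nu)}{2t}&=\sup\Bigl\{\int\varphi\dd\nu-\int\psi\dd\sigma:\ \varphi,\psi\in\Lip_b(X)\text{ satisfy \eqref{pair}}\Bigr\}.\label{Kant}
\end{align}
The references use bounded continuous test functions. Lipschitz ones suffice, since a bounded continuous function is both an increasing and a decreasing limit of uniformly bounded Lipschitz functions.

\begin{theorem}[Entropy and transport estimate]\label{estimate}
Assume \textup{(S)}, \eqref{BE} and \eqref{growth}. Then \eqref{key} holds for all $t>0$ and all $\mu,\nu\in\PP_2(X)$ with $\Ent(\nu)<\infty$.
\end{theorem}

\begin{proof}
Take $g,\varphi,\psi$ as in \eqref{DV} and \eqref{Kant}, and set
\[
u:=e^{(g-U-\psi)/2}\in L^2\cap\Lip_b(X).
\]
For $\varepsilon>0$ the function $(u-\varepsilon)^+$ has bounded support, so $u\vee\varepsilon\in\cA$. Apply Lemma \ref{harnack} to $u\vee\varepsilon$ and integrate against an optimal coupling of $\mu$ and $\nu$. Using \eqref{duality} and $u\le u\vee\varepsilon\le u+\varepsilon$, and letting $\varepsilon\downarrow0$ by monotone convergence, we get
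\[
\int(g-U-\psi)\dd\sH_t\mu\le2\int\log\sP_tu\dd\nu+\frac{W_2^2(\mu,\nu)}{2\I_{2K}(t)} .
\]
The left-hand side is finite because $\sH_t\mu\in\PP_2(X)$. Write $\nu=f\mm$. Jensen's inequality and Lemma \ref{maximum} give
\begin{align*}
2\int\log\sP_tu\dd\nu+\int\varphi\dd\nu-\Ent(\nu)&=\int\log\frac{(\sP_tu)^2e^\varphi}f\dd\nu\\
&\le\log\int(\sP_tu)^2e^\varphi\dd\mm\le\log\int e^{g-U}\dd\mm .
\end{align*}
Adding the two inequalities, we find
\[
\Bigl[\int\varphi\dd\nu-\int\psi\dd\sH_t\mu\Bigr]+\Bigl[\int(g-U)\dd\sH_t\mu-\log\int e^{g-U}\dd\mm\Bigr]\le\frac{W_2^2(\mu,\nu)}{2\I_{2K}(t)}+\Ent(\nu).
\]
The test functions in the two brackets are independent, so \eqref{Kant} and \eqref{DV} give \eqref{key}.
\end{proof}

\begin{theorem}[$\BE$ implies $\RCD$]\label{general}
Assume \textup{(S)}, \eqref{BE} and \eqref{growth}. Then $(X,\sd,\mm)$ satisfies $\RCD$, and $\mu_t:=\sH_t\mu$ solves \eqref{EVI} for every $\mu\in\PP_2(X)$.
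\end{theorem}

\begin{proof}
The length property was proved in Lemma \ref{rad}. Fix $\nu\in\PP_2(X)$ of finite entropy. Taking $g=0$ in \eqref{DV} gives
\[
\Ent(\sigma)\ge-\int U\dd\sigma\ge-2c\,W_2^2(\sigma,\nu)-C_\nu\qquad\text{for all }\sigma\in\PP_2(X),
\]
with $C_\nu$ independent of $\sigma$. Hence \eqref{key} yields
\[
(1-4ct)\,W_2^2(\mu_t,\nu)\le\frac t{\I_{2K}(t)}W_2^2(\mu,\nu)+2t\bigl(\Ent(\nu)+C_\nu\bigr).
\]
It follows that $\limsup_{t\downarrow0}W_2(\mu_t,\mu)\le2W_2(\mu,\nu)$. Measures of finite entropy are dense, so $\mu_t\to\mu$ in $\PP_2(X)$. By the semigroup law, $\mu_{t+h}\to\mu_t$ as $h\downarrow0$ for every $t$.

Now apply \eqref{key} with initial measure $\mu_t$ and time $h$:
\[
\frac{W_2^2(\mu_{t+h},\nu)-W_2^2(\mu_t,\nu)}{2h}+\Bigl(\frac1{2h}-\frac1{2\I_{2K}(h)}\Bigr)W_2^2(\mu_t,\nu)+\Ent(\mu_{t+h})\le\Ent(\nu).
\]
Since $\I_{2K}(h)=h+Kh^2+O(h^3)$, the coefficient in parentheses tends to $K/2$. By \eqref{DV}, $\Ent$ is lower semicontinuous on $\PP_2(X)$. Letting $h\downarrow0$ gives \eqref{EVI}.
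\end{proof}

Theorem \ref{main} follows from Theorem \ref{general} and Remark \ref{setting}, since \eqref{growth} is trivial for a finite measure.

\begin{remark}
Solutions of \eqref{EVI} are often required to be locally absolutely continuous on $(0,\infty)$. This too follows from \eqref{key}. That inequality shows that $\Ent(\mu_s)$ is finite for $s>0$. Applied with both measures equal to $\mu_s$, it gives
\[
W_2^2(\mu_t,\mu_s)\le2(t-s)\bigl(\Ent(\mu_s)-\Ent(\mu_t)\bigr),\qquad0<s<t .
\]
So the entropy is nonincreasing, and the Cauchy--Schwarz inequality over disjoint intervals gives absolute continuity.
\end{remark}

\section{An application to volume growth}\label{sec5}

Picerni \cite{Picerni} has recently shown, for quadratic Cheeger energies, that \eqref{growth} follows from the Bakry--\'Emery condition and the Sobolev-to-Lipschitz property. That result does not even require balls to have finite measure, and its proof uses the self-improvement of \eqref{grad} to an estimate for $\sqrt{\Gamma}$. Lemma \ref{harnack} was proved without \eqref{growth}, so under (S) it gives a direct argument.

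\begin{corollary}
Conditions \textup{(S)} and \eqref{BE} imply \eqref{growth}. Hence \eqref{growth} can be omitted from the hypotheses of Theorems \ref{estimate} and \ref{general}.
\end{corollary}

\begin{proof}
By \eqref{duality}, $\sP_1\chi_k(x_0)\to1$ as $k\to\infty$. Fix $k$ with $\sP_1\chi_k(x_0)\ge1/2$. Given $r>0$, let
\[
\lambda:=2\log2+\frac{r^2}{2\I_{2K}(1)},\qquad u:=e^{\lambda\chi_k}\in\cA .
\]
For $y\in B_r(x_0)$, Lemma \ref{harnack} gives $\log\sP_1u(y)\ge\lambda/2-r^2/(4\I_{2K}(1))=\log2$. Thus the nonnegative function $\sP_1(u-1)$ is at least $1$ on $B_r(x_0)$, and
\[
\mm(B_r(x_0))\le\int(u-1)\dd\mm\le4\,\mm(B_k(x_0))\exp\Bigl(\frac{r^2}{2\I_{2K}(1)}\Bigr).\qedhere
\]
\end{proof}

\end{document}
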